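\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\HD}{\operatorname{Hdim}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pX}{\partial X}
\newcommand{\cG}{\Lambda^{\mathrm c}G}
\newcommand{\ncG}{\Lambda^{\mathrm{nc}}G}
\newcommand{\linG}{\Lambda^{\mathrm{lin}}G}
\newcommand{\esc}{\omega^{\mathrm{esc}}_G}
\newcommand{\winf}{\omega^{\infty}_G}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gp}[3]{\langle #1,#2\rangle_{#3}}
\newcommand{\ee}{\mathrm e}

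\begin{document}

\title[A dimension formula for non-conical limit sets]{A formula for the Hausdorff dimension of non-conical limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65, 20F67, 37D40}
\keywords{Non-conical points, Hausdorff dimension, entropy at infinity, escaping geodesics}

\begin{abstract}
Let $G$ act properly on a proper Gromov hyperbolic space, with finite critical exponent. We compute the Hausdorff dimension of the set of non-conical limit points that do not escape at linear speed. The answer is an orbit growth rate, and it equals the entropy at infinity unless that entropy comes from thin parts of the quotient. The method gives the following results.
\begin{itemize}
\item If $G$ has infinite index in a non-elementary group $\Gamma$ with the same limit set, then the non-conical limit set of $G$ has full dimension in that limit set.
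\item For a discrete group of infinite covolume on a rank one symmetric space or a regular tree, the non-conical limit set has full dimension in the boundary exactly when the limit set does.
\item In every complete $n$-manifold of infinite volume and curvature at most $-1$, the escaping geodesic rays have visual dimension at least $n-1$.
\end{itemize}
This extends theorems of Mj--Yang and Fern\'andez--Meli\'an, with no hypothesis of normality, finite generation or low dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A geodesic ray in a complete negatively curved manifold either comes back to some compact set at arbitrarily large times, or leaves every compact set for good. By a theorem of Bishop and Jones \cite{BJ97}, the Hausdorff dimension of the rays of the first kind is the growth rate of the fundamental group. This paper gives a counterpart for the rays of the second kind.

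We work with a group $G$ acting properly by isometries on a proper geodesic Gromov hyperbolic space $X$. Fix $o\in X$, and equip $\pX$ with a visual metric of parameter $\epsilon$. When $X$ is CAT$(-1)$ we use the Bourdon metric, so that $\epsilon=1$. Write $|g|=d(o,go)$. The \emph{growth rate} of $A\subseteq G$ is
\[
\omega(A)=\inf\Big\{s\ge 0:\ \sum_{g\in A}\ee^{-s|g|}<\infty\Big\},
\]
and $\omega_G=\omega(G)$ is the critical exponent. The \emph{depth} of $x\in X$ is $\dep(x)=d(x,Go)$. For $\xi\in\pX$, let $t\mapsto\xi_t$ be a geodesic ray from $o$ to $\xi$. The conical limit set $\cG$ consists of the $\xi$ with $\liminf\dep(\xi_t)<\infty$. Thus $\pX\setminus\cG$ is the set of endpoints of escaping rays. Its intersection with the limit set $\Lambda G$ is the \emph{non-conical limit set} $\ncG$. The latter contains the \emph{linear escape set}
\[
\linG=\{\xi\in\Lambda G:\ \liminf_{t\to\infty}\dep(\xi_t)/t>0\}.
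\]

Our results concern the following questions of Kapovich--Liu \cite{KL19} and Mj--Yang \cite[Question 1.2]{MY25} respectively.

\begin{quest}\label{question}
\leavevmode
\begin{enumerate}
\item What is $\HD(\ncG)$?
\item When does it equal $\HD(\pX)$, or $\HD(\Lambda\Gamma)$ for a given group $\Gamma$ containing $G$?
\end{enumerate}
\end{quest}

\subsection{Statement of results: the dimension formula}

\begin{defn}\label{def-exponents}
For $R,r>0$, let $\OO_{R,r}$ be the set of $g\in G$ admitting a geodesic $[o,go]$ on which every point at distance at least $r$ from both endpoints has depth at least $R$. Let $\BB_{R,r}\subseteq\OO_{R,r}$ consist of the $g$ for which this geodesic can be chosen to have, in addition, depth at most $r$ everywhere. Set
\[
\esc=\inf_{R}\sup_{r}\omega(\BB_{R,r}),\qquad \winf=\inf_R\sup_r\omega(\OO_{R,r}).
\]
We call $\esc$ the \emph{escape exponent} of $G$.
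\end{defn}

In the quotient $X/G$, the escape exponent counts geodesics confined to a compact region far from the basepoint. The number $\winf$ is the \emph{entropy at infinity} of \cite{ST21,CDST}; see Lemma \ref{lem-entropy}. Our main theorem is the following.

\begin{thm}\label{thm-formula}
Assume that $\omega_G<\infty$. Then
\[
\HD(\ncG\setminus\linG)=\esc/\epsilon,\qquad\text{and so}\qquad
\HD(\ncG)=\max\{\esc/\epsilon,\ \HD(\linG)\}.
\]
Moreover, for any function $\phi(t)\to\infty$, the points $\xi\in\ncG$ with $\dep(\xi_t)\le\phi(t)$ for all large $t$ form a set of dimension at least $\esc/\epsilon$. This lower bound also holds when $\omega_G=\infty$.
\end{thm}

The term $\HD(\linG)$ is not evaluated here. It cannot be dropped, since $\HD(\Lambda G)$ may exceed $\omega_G/\epsilon$. Bishop \cite{Bis04} and Pizarro--Riquelme \cite{PR25} showed, in constant and in pinched curvature respectively, that $\HD(\Lambda G)=\max\{\omega_G,\HD(\linG)\}$. Theorem \ref{thm-formula} finds the exact dimension of the intermediate set, which is invisible in their formula.

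One cannot replace $\esc$ by $\winf$. A non-uniform lattice of $\mathbb H^n$ has $\winf=(n-1)/2$, but only countably many non-conical points. The next theorem shows that thin parts account for the whole difference. Put
\[
N(x,u)=\#\{g\in G: d(x,gx)\le u\},\qquad
\kappa_G=\sup_{u>0}\ \limsup_{\dep(x)\to\infty}\frac{\log N(x,u)}{2\dep(x)},
\]
with $\kappa_G=0$ for a cocompact action.

\begin{thm}\label{thm-entropy}
For every proper action, $\winf=\max\{\esc,\kappa_G\}$.
\end{thm}

We have $\kappa_G=0$, and hence $\esc=\winf$, whenever each function $N(\cdot,u)$ is bounded. This covers all subgroups of cocompact groups, and all pinched negatively curved manifolds with injectivity radius bounded below. For a discrete group acting on $\mathbb H^n$ one always has $\kappa_G\le (n-1)/2$.

Riquelme and Velozo \cite{RV23} proved, for pinched manifolds, that $\winf$ is the dimension of the set of \emph{conical} points whose rays diverge on average. That set is disjoint from the one studied here.

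\begin{cor}\label{cor-gap}
Let $G$ be non-elementary with $\kappa_G<\omega_G<\infty$. Then $\HD(\ncG)<\HD(\Lambda G)$ if and only if both $\winf<\omega_G$ and $\HD(\linG)<\omega_G/\epsilon$.
\end{cor}

\subsection{Statement of results: maximal dimension}

Mj and Yang \cite{MY25} proved that $\ncG$ has maximal dimension for four classes of groups: infinite normal subgroups of infinite index, groups uniformizing amenable regular graphs, groups uniformizing hyperbolic surfaces of Cheeger constant zero, and finitely generated geometrically infinite Kleinian groups. Each class was treated by its own construction. We obtain all four as special cases of two theorems.

\medskip
\noindent\emph{Subgroups of infinite index.}

\begin{thm}\label{thm-subgroup}
Let $\Gamma$ be a non-elementary group acting properly on $X$, and let $G<\Gamma$ have infinite index.
\begin{enumerate}
\item We have $\HD(\Lambda\Gamma\setminus\cG)=\HD(\Lambda\Gamma)$. In particular, if $\Lambda G=\Lambda\Gamma$, then $\HD(\ncG)=\HD(\Lambda\Gamma)$.
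\item If $\kappa_\Gamma<\omega_\Gamma<\infty$, then $\HD(\ncG)=\HD(\Lambda\Gamma)$ if and only if $\HD(\Lambda G)=\HD(\Lambda\Gamma)$.
\end{enumerate}
\end{thm}

Item (1) contains \cite[Theorems 1.3 and 1.4]{MY25}, where $G$ is normal. It applies equally to infinite subnormal or commensurated subgroups. The hypothesis of item (2) holds for a hyperbolic group acting on its Cayley graph, and more generally whenever $\omega^\infty_\Gamma<\omega_\Gamma<\infty$.

\medskip
\noindent\emph{Symmetric spaces and trees.} We scale a rank one symmetric space so that its maximal sectional curvature is $-1$.

\begin{thm}\label{thm-symmetric}
Let $X$ be a rank one symmetric space of non-compact type or a regular tree of degree at least $3$, and put $h_X=\HD(\pX)$. Let $G$ be a discrete group of isometries of $X$ which is not a lattice. Then $\HD(\pX\setminus\cG)=h_X$, and
\[
\HD(\ncG)=h_X\quad\Longleftrightarrow\quad \HD(\Lambda G)=h_X.
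\]
\end{thm}

A lattice of a rank one symmetric space has countably many non-conical points. So for these spaces the theorem says exactly when $\ncG$ has maximal dimension in $\pX$.

The condition $\HD(\Lambda G)=h_X$ holds if $G$ is non-elementary and $\omega_G=h_X$. By Buser's inequality \cite{Bus82} and the formula relating $\omega_G$ to the bottom of the spectrum \cite{Sul87,Cor90}, we have $\omega_G=h_X$ whenever $X/G$ is a manifold of infinite volume and Cheeger constant zero. Thus \cite[Theorem 1.8]{MY25} extends from surfaces to all dimensions and to all rank one geometries. For amenable regular graphs, the cogrowth formula gives $\omega_G=h_X$ in the same way. Finally, a finitely generated geometrically infinite Kleinian group has $\HD(\Lambda G)=2$ by \cite{BJ97}. This recovers \cite[Theorem 1.5]{MY25} without the model manifolds of the Ending Lamination Theorem.

With the Hopf--Tsuji--Sullivan theorem \cite[Th\'eor\`eme 1.7]{Rob03}, Theorem \ref{thm-symmetric} gives a trichotomy. It was known for hyperbolic surfaces \cite{FM01} and for hyperbolic $3$-manifolds with finitely generated fundamental group \cite{MY25}.

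\begin{cor}
Let $M=X/G$ be a complete rank one locally symmetric manifold. Exactly one of the following holds.
\begin{enumerate}
\item $M$ has finite volume, and the escaping rays from a given point form a countable set.
\item $\sum_g\ee^{-h_X|g|}<\infty$, and almost every ray escapes.
\item $M$ has infinite volume and $\sum_g\ee^{-h_X|g|}=\infty$. The escaping rays then have measure zero and full Hausdorff dimension $h_X$.
\end{enumerate}
\end{cor}

\noindent\emph{Variable curvature.} Meli\'an, Rodr\'{\i}guez and Tour\'{\i}s \cite{MRT19} estimated the visual dimension of escaping rays on surfaces of pinched negative curvature. The following holds in all dimensions and needs no lower curvature bound. Hyperbolic manifolds show that it is sharp.

\begin{thm}\label{thm-manifold}
Let $M=X/G$ be a complete Riemannian $n$-manifold with universal cover $X$, sectional curvature at most $-1$, and infinite volume. Then $\HD(\pX\setminus\cG)\ge n-1$.
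\end{thm}

\subsection{Proof ingredients: escaping trees, folding, and return times}

The lower bound comes from a tree of paths. Each path runs many times through a large family of loops, crosses a bridge to a deeper family, and repeats. This scheme grew out of \cite{BJ97} and is due to Fern\'andez and Meli\'an \cite{FM01}; it was developed further in \cite{MRT19,MY25}. The difficulty is to find enough loops that are deep and can be concatenated without cancellation.

\medskip
\noindent\emph{Folding.} We make these loops out of long excursions away from the basepoint, by going out along one excursion and back along another. Products of this kind appear in the qualitative theory of escaping closed geodesics \cite{Bon86,KL19,YY26}. The new point is to keep the growth rate. Two excursions may share long initial or terminal segments, and in a cusp they cancel almost entirely. We choose a subfamily and the lengths to trim from its two ends by maximizing a single quantity. Maximality forces the trimmed excursions to branch at both ends within bounded distance. The outcome is one inequality, Proposition \ref{prop-folding}. With the counting measure it gives Theorem \ref{thm-entropy}, and with a Frostman measure it gives the upper bound in Theorem \ref{thm-formula}.

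\medskip
\noindent\emph{Return times.} Suppose that a flow-invariant measure has infinite mass and that almost every orbit is recurrent. Kac's formula \cite{Kac47} then shows that long excursions carry polynomially small mass, rather than exponentially small mass. Folding these excursions gives the results on maximal dimension.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec-prel} fixes conventions and lists the results we quote. Section \ref{sec-trees} builds the escaping trees, and Section \ref{sec-folding} proves the folding inequality. Theorems \ref{thm-formula} and \ref{thm-entropy} and Corollary \ref{cor-gap} are proved in Section \ref{sec-formula}. Section \ref{sec-flows} contains the proofs of Theorems \ref{thm-subgroup}, \ref{thm-symmetric} and \ref{thm-manifold}.

\section{Preliminaries}\label{sec-prel}

\subsection{Chains in hyperbolic spaces}
We refer to \cite[Chapter III.H]{BH99} for background. Write $\gp xyw=\frac12(d(w,x)+d(w,y)-d(x,y))$. Fix $\delta\ge1$ such that the following hold for all points and geodesics of $X$.
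\begin{enumerate}
\item[(H1)] $\gp xzw\ge\min\{\gp xyw,\gp yzw\}-\delta$.
\item[(H2)] If $p\in[w,x]$, $q\in[w,y]$ and $d(w,p)=d(w,q)\le\gp xyw$, then $d(p,q)\le\delta$.
\end{enumerate}
Each side of a geodesic triangle then lies in the $\delta$-neighborhood of the other sides. For quadrilaterals and pentagons the same holds with $2\delta$. Also $\gp xyw\le d(w,[x,y])\le\gp xyw+\delta$.

The Gromov product extends to $X\cup\pX$, where (H1) holds with a larger constant. The visual metric satisfies $\rho(\xi,\zeta)\asymp\ee^{-\epsilon\gp\xi\zeta o}$. Two rays from $o$ to the same point are $\delta$-close at all times, so the sets defined in the introduction do not depend on the choice of rays. We set $\HD(\emptyset)=0$.

A sequence $z_0,\dots,z_n$ is a \emph{chain} with constants $\tau_0,\dots,\tau_n\ge0$ if
\[
\gp{z_{i-1}}{z_{i+1}}{z_i}\le\tau_i\quad(0<i<n),\qquad d(z_i,z_{i+1})\ge\tau_i+\tau_{i+1}+10\delta\quad(0\le i<n).
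\]
Infinite chains are defined in the same way. The next lemma is a standard local-to-global statement. We include the proof because we need (3) with a constant independent of the $\tau_i$.

\begin{lem}\label{lem-chain}
A chain has the following properties.
\begin{enumerate}
\item For $j<i<k$ we have $\gp{z_j}{z_k}{z_i}\le\tau_i+2\delta$. If $j=i-1$ or $k=i+1$, the bound is $\tau_i+\delta$.
\item For $i\le k$ we have $\gp{z_i}{z_k}{z_0}\ge i$. In particular, an infinite chain converges to a point of $\pX$.
\item Every geodesic $[z_0,z_n]$ lies in the $4\delta$-neighborhood of $\bigcup_i[z_i,z_{i+1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We show $\gp{z_j}{z_{i+1}}{z_i}\le\tau_i+\delta$ by induction on $i>j$. This is clear for $i=j+1$. For larger $i$, the inductive hypothesis gives
\[
\gp{z_j}{z_{i-1}}{z_i}=d(z_{i-1},z_i)-\gp{z_j}{z_i}{z_{i-1}}\ge\tau_i+9\delta,
\]
and the claim follows from (H1). Reversing the chain gives the case $j=i-1$, together with $\gp{z_k}{z_{i+1}}{z_i}\ge\tau_i+9\delta$. One more use of (H1) gives the general case.

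(2) By (1), $d(z_0,z_{i+1})-\tau_{i+1}\ge d(z_0,z_i)-\tau_i+8\delta$ for $i\ge1$. So $d(z_0,z_i)-\tau_i\ge8\delta i$ for $i\geq 1$. Hence $\gp{z_i}{z_k}{z_0}=d(z_0,z_i)-\gp{z_0}{z_k}{z_i}\ge 8\delta i-2\delta\ge i$.

(3) Choose $m_i\in[z_i,z_{i+1}]$ at distance at least $\tau_i+5\delta$ from $z_i$ and at least $\tau_{i+1}+5\delta$ from $z_{i+1}$. If $m_i$ were $2\delta$-close to $[z_0,z_i]$, we would get $\gp{z_0}{z_{i+1}}{z_i}\ge\tau_i+3\delta$, contrary to (1). Similarly $m_i$ is not $2\delta$-close to $[z_{i+1},z_n]$. So $m_i$ is $2\delta$-close to a point $m_i'\in[z_0,z_n]$. The subsegments $[z_0,m_0']$, $[m'_{i-1},m'_i]$ and $[m_{n-1}',z_n]$ cover $[z_0,z_n]$. Apply thinness to the pentagons $m'_{i-1},m_{i-1},z_i,m_i,m'_i$ and to the two triangles at the ends.
\end{proof}

\subsection{Depth and entropy at infinity}
The function $\dep$ is $G$-invariant and $1$-Lipschitz. We shall use two elementary facts:
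\begin{align}
&\text{if } d(x,go)=\dep(x), \text{ then } \dep(z)=d(z,go)\text{ for all } z\in[x,go];\label{eq-radial}\\
&N(x,u)\le N(o,u+2\dep(x)).\label{eq-N}
\end{align}
By \eqref{eq-N}, for each $k>\kappa_G$ and $u>0$ there is a constant $C$ with
\begin{equation}\label{eq-kappa}
N(x,u)\le C\ee^{2k\dep(x)}\qquad\text{for all }x\in X.
\end{equation}
We say that a set has depth at least $R$ if all its points do.

For a non-empty compact set $K\subseteq X$, let $G_K$ be the set of $g$ such that some geodesic from $K$ to $gK$ meets $GK$ only inside $K\cup gK$. The entropy at infinity is defined in \cite{CDST} as $\inf_K\omega(G_K)$.

\begin{lem}\label{lem-entropy}
We have $\winf=\inf_K\omega(G_K)$.
\end{lem}

\begin{proof}
If $K$ is the closed ball $B(o,R+2\delta)$, thinness of quadrilaterals gives $G_K\subseteq\OO_{R,R+5\delta}$. This proves one inequality.

Conversely, let $p\in K$ and $R>\max_K\dep+2\delta$. For $g\in\OO_{R,r}$, a geodesic $[p,gp]$ meets $GK$ only within a distance of its endpoints that is bounded independently of $g$. If $|g|$ is large, the middle component of $[p,gp]\setminus GK$ therefore runs from $aK$ to $gbK$, with $a,b$ in a fixed finite set. Then $a^{-1}gb\in G_K$. Hence $\omega(\OO_{R,r})\le\omega(G_K)$ for every $r$.
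\end{proof}

\subsection{Quoted results}
A group is \emph{non-elementary} if its limit set has at least three points. Such a group fixes no point of $\pX$. Besides the Morse lemma and the mass distribution principle, our proofs use the following results.

\begin{thm}[{\cite{BJ97,Pau97}, \cite[Theorem 1.2.1]{DSU17}}]\label{thm-BJ}
If $G$ is non-elementary, then $\HD(\cG)=\omega_G/\epsilon$.
\end{thm}

\begin{thm}[{\cite{How95}, \cite[Theorem 8.17]{Mat95}}]\label{thm-frostman}
Let $Y$ be a Borel subset of a compact metric space, and let $0<a<\HD(Y)$. There is a Borel probability measure $\mu$ with $\mu(Y)=1$ and a constant $C$ such that $\mu(U)\le C\diam(U)^a$ for all Borel sets $U$.
\end{thm}

\begin{thm}[{\cite[Theorem B]{Yan19}}]\label{thm-divergent}
If $G$ is non-elementary and $\winf<\omega_G<\infty$, then $\sum_g\ee^{-\omega_G|g|}=\infty$.
\end{thm}

Indeed, by the first paragraph of the proof of Lemma \ref{lem-entropy}, such an action is statistically convex-cocompact in the sense of \cite{Yan19}. It therefore has purely exponential growth. See also \cite{ST21,CDST}.

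\begin{thm}[{\cite[Th\'eor\`eme 5.4]{Coo93}}]\label{thm-coornaert}
If $\Gamma$ is non-elementary and $\omega_\Gamma<\infty$, there is a quasi-conformal probability measure $\mu$ of exponent $\omega_\Gamma$ with support $\Lambda\Gamma$. In particular, $\mu(\gamma K)\ge C^{-1}\ee^{-\omega_\Gamma|\gamma|}\mu(K)$ for some constant $C$, all $\gamma\in\Gamma$ and all Borel sets $K$.
\end{thm}

\section{Hausdorff dimension of ends of escaping trees}\label{sec-trees}

\subsection{Straight sets and Schottky sets}

\begin{defn}
A set $W\subseteq G$ is \emph{straight at} $x\in X$ if $\sup_{a,b\in W}\gp{a^{-1}x}{bx}{x}<\infty$. It is \emph{$R$-deep} if, in addition, every geodesic $[x,ax]$ with $a\in W$ has depth at least $R$. Let $\beta(R)\in[0,\infty]$ be the supremum of the growth rates of $R$-deep straight sets, at all points $x$. Put $\beta=\inf_R\beta(R)$.
\end{defn}

We shall see in Section \ref{sec-formula} that $\beta=\esc$.

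\begin{defn}
A finite set $S\subseteq G$ with $\#S\ge2$ is a \emph{Schottky set at $x$ with parameters} $(L,\tau)$ if $L\ge2\tau+20\delta$ and, for all $a,b\in S$,
\[
L-1\le d(x,ax)\le L,\qquad \gp{a^{-1}x}{bx}x\le\tau,\qquad d(ax,bx)\ge2\tau+20\delta\ \text{ if } a\ne b.
\]
\end{defn}

For letters $a_i\in S$, the points $x,a_1x,a_1a_2x,\dots$ form a chain with constants $\tau$. They also form a chain with constants $\tau+\delta$.

\begin{lem}\label{lem-extract}
If $W$ is straight at $x$ and $\omega(W)>s>0$, then $W$ contains a Schottky set $S$ at $x$, with parameters $(L,\tau)$ such that $\#S\ge\ee^{sL}$.
\end{lem}

\begin{proof}
Let $\tau$ be the supremum in the definition of straightness, and take $s<s'<\omega(W)$. For infinitely many integers $L$, at least $\ee^{s'L}$ elements $a\in W$ satisfy $L-1\le d(x,ax)\le L$. Choose a maximal subset for which the points $ax$ are $(2\tau+20\delta)$-separated. This loses at most the factor $N(x,2\tau+20\delta)$, which does not depend on $L$.
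\end{proof}

\begin{lem}\label{lem-separate}
Let $S$ be a Schottky set at $x$ with parameters $(L,\tau)$, let $a\ne b$ be in $S$, and let $\gamma\in G$. Let $(z_i)$ and $(z_i')$ be chains with
\[
z_k=z_k'=\gamma x,\qquad z_{k+1}=\gamma ax,\qquad z'_{k+1}=\gamma bx,
\]
whose constants at the index $k+1$ are at most $\tau+\delta$. Then $z_i\ne z_j'$ and $\gp{z_i}{z_j'}{z_k}\le L$ for all $i,j>k$. In particular, distinct words of the same length in $S$ represent distinct elements of $G$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-chain}(1), both $\gp{z_{k+1}}{z_i}{z_k}$ and $\gp{z'_{k+1}}{z'_j}{z_k}$ are at least $L-\tau-3\delta$. On the other hand, $\gp{z_{k+1}}{z'_{k+1}}{z_k}\le L-\tau-10\delta$. Two applications of (H1) give $\gp{z_i}{z_j'}{z_k}\le L-\tau-8\delta$. This is smaller than $d(z_k,z_i)$, so $z_i\neq z_j'$.
\end{proof}

\subsection{Construction of escaping trees}

\begin{prop}\label{prop-tree}
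Let $\phi(t)\to\infty$. The set of $\xi\in\ncG$ with $\dep(\xi_t)\le\phi(t)$ for all large $t$ has Hausdorff dimension at least $\beta/\epsilon$.
\end{prop}

\begin{proof}
We may assume that $\beta>0$ and $\phi(t)\le\sqrt t$. Fix $0<s<\beta$. By Lemma \ref{lem-extract}, for each $n$ there is an $n$-deep Schottky set $S_n$ at a point $x_n$, with parameters $(L_n,\tau_n)$ and $\#S_n\ge\ee^{sL_n}$.

After conjugating $S_n$, we may assume that $d(o,x_n)=\dep(x_n)\ge n$. After passing to a subsequence, we may assume that $x_n$ converges to a point of $\pX$, so that $\gp{x_n}{x_{n+1}}o\to\infty$. Each point $z\in[x_n,x_{n+1}]$ is $\delta$-close to $[o,x_n]\cup[o,x_{n+1}]$. By \eqref{eq-radial},
\begin{equation}\label{eq-deepbridge}
\dep(z)\ge d(o,z)-2\delta\ge\gp{x_n}{x_{n+1}}o-2\delta .
\end{equation}

\textbf{Bridges.} Fix $n$ and write $x=x_n$, $x'=x_{n+1}$. Pick $a\in S_n$. The sequence $a^{-j}x$ converges in $\pX$. By Lemma \ref{lem-separate}, the sequences $b^jx'$ have distinct limits for distinct $b\in S_{n+1}$. So we can choose $b$ such that $\gp{a^{-j}x}{b^jx'}x$ is bounded in $j$. Put $f=a^jb^j$. Then $\gp x{fx'}{a^jx}$ is bounded, and hence $\gp{a^jx}{fx'}x\to\infty$.

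Lemma \ref{lem-chain}(1) gives $\gp{ax}{a^jx}x\ge L_n-1-\tau_n-\delta$. By (H1), it follows that $\gp{ax}{fx'}x>\tau_n+\delta$ for large $j$. Using (H1) again, we get the first of the inequalities
\begin{equation}\label{eq-bridge}
\gp{a'^{-1}x}{fx'}x\le\tau_n+\delta\quad(a'\in S_n),\qquad
\gp{f^{-1}x}{b'x'}{x'}\le\tau_{n+1}+\delta\quad(b'\in S_{n+1}).
\end{equation}
The second follows in the same way, by considering $f^{-1}=b^{-j}a^{-j}$. Fix $j$ so large that \eqref{eq-bridge} holds and $B_n:=d(x,fx')\ge\tau_n+\tau_{n+1}+12\delta$. Call the resulting element $f_n$.

The geodesic $[x_n,f_nx_{n+1}]$ lies in the $2\delta$-neighborhood of
\[
[x,a^jx]\cup a^j[x,x']\cup a^j[x',b^jx'].
\]
By Lemma \ref{lem-chain}(3) and \eqref{eq-deepbridge}, its minimal depth tends to infinity with $n$.

\textbf{Repetitions.} Put $H_n=\dep(x_n)+L_n+B_n$. Choose integers $K_n$ with
\begin{equation}\label{eq-Kn}
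K_n\ge n(B_1+\dots+B_n+L_{n+1}),\qquad \phi(t)\ge H_{n+1}+n\ \text{ for all }t\ge K_n/2 .
\end{equation}
Consider the infinite words in $S_1^{K_1}f_1S_2^{K_2}f_2\cdots$. We call the letters of the block $S_n^{K_n}f_n$ the letters of stage $n$. Given such a word, let $\gamma_k$ be the product of its first $k$ letters. Put $z_k=\gamma_kx_n$, where $n$ is the stage of the $(k+1)$th letter. By \eqref{eq-bridge}, $(z_k)$ is a chain, with constant $\tau_n+\delta$ at such a point. Let $\xi\in\pX$ be its limit.

\textbf{Speed of escape.} By Lemma \ref{lem-chain}(2), the segment $[z_k,z_{k+1}]$ is at distance at least $k$ from $z_0$. A limit of the geodesics $[z_0,z_k]$ is a ray from $z_0$ to $\xi$, and Lemma \ref{lem-chain}(3) applies to it. So there is a constant $C$ such that each $\xi_t$ is $C$-close to a segment $[z_k,z_{k+1}]$ with $k\le t+C$. Here $k\to\infty$ as $t\to\infty$. The minimal depths of these segments tend to infinity, so $\xi$ is not conical.

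If the segment belongs to stage $n+1$, then $k\ge K_n$. For large $t$ we then have $t\ge K_n/2$, and \eqref{eq-Kn} gives $\dep(\xi_t)\le H_{n+1}+C\le\phi(t)$. Since $\phi(t)\le\sqrt t$, the orbit points nearest to $\xi_t$ converge to $\xi$. Thus $\xi\in\ncG$.

\textbf{Dimension.} Give the letters of $S_n$ the length $L_n$, and give $f_n$ the length $B_n$. Let $\ell_k$ be the total length of the first $k$ letters. By \eqref{eq-Kn}, the bridges contribute $o(\ell_k)$ to $\ell_k$, and $\ell_{k+1}/\ell_k\to1$. Choose the letters independently and uniformly. A given prefix of $k$ letters then has probability at most $\ee^{-(s-o(1))\ell_{k+1}}$.

Suppose that two words first differ at the $(k+1)$th letter. Lemma \ref{lem-separate} gives $\gp{z_i}{z_j'}{z_0}\le\ell_{k+1}$ for all $i,j>k$. So their limits are at visual distance at least $c\,\ee^{-\epsilon\ell_{k+1}}$, for a fixed $c>0$. Now let $U\subseteq\pX$ satisfy
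\[
c\,\ee^{-\epsilon\ell_{k+1}}\le\diam U<c\,\ee^{-\epsilon\ell_k}.
\]
All words with limit in $U$ share their first $k$ letters. Their probability is thus at most $(\diam U/c)^{(s-o(1))/\epsilon}$. By the mass distribution principle, the set of limits has dimension at least $s/\epsilon$. Let $s\to\beta$.
\end{proof}

\section{Folding excursions into loops}\label{sec-folding}

\subsection{Setup}
Let $r$ and $L\ge2r+2$ be positive integers. An \emph{$(R,r,L)$-family} is a non-empty set $A\subseteq\OO_{R,r}$ with $L\le|g|\le L+1$ for all $g\in A$. For each $g\in A$ we fix a geodesic $c_g:[0,|g|]\to X$ from $o$ to $go$ as in Definition \ref{def-exponents}. Then $\bar c_g(t)=g^{-1}c_g(|g|-t)$ is a geodesic from $o$ to $g^{-1}o$. A \emph{weight} is a function $w:A\to(0,\infty)$, which we regard as a measure on the finite set $A$.

\subsection{The folding inequality}

\begin{prop}\label{prop-folding}
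Given $\eta>0$ and $r$, there are constants $D=D(\eta,\delta)$ and $C_r$ with the following property. Let $A$ be an $(R,r,L)$-family with a weight $w$. Then there exist $A'\subseteq A$, $g_1\in A'$, and integers $t_1,t_2\ge r$ with $\ell:=L-t_1-t_2\ge0$, such that the following hold for $x=c_{g_1}(t_1)$ and $y=\bar c_{g_1}(t_2)$.
\begin{enumerate}
\item $w(A')\ge C_r^{-1}\ee^{-\eta L}w(A)$.
\item $d(x,c_g(t_1))\le\delta$ and $d(y,\bar c_g(t_2))\le\delta$ for all $g\in A'$.
\item $w(A')^2\le4PQ\exp\big(2(\ell+3\delta)\,\beta(R-7\delta)\big)$, where
\[
P=\max_{z\in X}w\{g\in A':d(gy,z)\le D\},\qquad Q=\max_{z\in X}w\{g\in A':d(g^{-1}x,z)\le D\}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Choose an integer $T$ with $\ee^{-\eta T}\le1/4$. Put $\tau=T+4\delta$ and $D=2\tau+23\delta$.

\textbf{Step 1: trimming.} Consider triples $(A',t_1,t_2)$, where $A'\subseteq A$ is non-empty and $t_1,t_2\ge r$ are integers with $t_1+t_2\le L$. Call such a triple \emph{aligned} if
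\[
\gp{go}{g'o}o\ge t_1\quad\text{and}\quad\gp{g^{-1}o}{g'^{-1}o}o\ge t_2\qquad\text{for all }g,g'\in A'.
\]
Cover the closed ball $B(o,r+1)$ by $m$ sets of diameter at most $2$, and put $C_r=m^2$. Sort the elements of $A$ according to the sets containing $c_g(r+1)$ and $\bar c_g(r+1)$. This gives an aligned triple $(A_0,r,r)$ with $w(A_0)\ge w(A)/C_r$.

Among all aligned triples, choose one that maximizes
\[
w(A')\,\ee^{\eta(t_1+t_2)},
\]
and let $g_1\in A'$ be arbitrary. Comparison with $(A_0,r,r)$ gives (1), and (H2) gives (2).

Put $y_g=c_g(|g|-t_2)$. By (2), for $g\in A'$ the points $x$ and $gy$ are $\delta$-close to $c_g(t_1)$ and $y_g$ respectively. Therefore
\begin{equation}\label{eq-arc}
|d(x,gy)-\ell|\le3\delta,\qquad [x,gy]\text{ has depth at least }R-3\delta .
\end{equation}
If $\ell\le2\tau+20\delta$, then $d(gy,x)=d(g^{-1}x,y)\le D$ for all $g\in A'$. In that case $P=Q=w(A')$, and (3) is trivial. From now on assume $\ell>2\tau+20\delta$.

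\textbf{Step 2: branching at both ends.} Call $g,g'\in A'$ \emph{left-close} if $\gp{go}{g'o}o\ge t_1+T+\delta$. Call them \emph{right-close} if $\gp{g^{-1}o}{g'^{-1}o}o\ge t_2+T+\delta$.

Let $B$ be the set of elements of $A'$ that are left-close to a given $g$. By (H1), the triple $(B,t_1+T,t_2)$ is aligned. By maximality, $w(B)\le\ee^{-\eta T}w(A')\le w(A')/4$. The same bound holds for the elements right-close to $g$.

Suppose that $g$ and $g'$ are not left-close. We have $d(x,y_g)\le d(o,y_g)-t_1+\delta$, and likewise for $g'$. Hence
\[
\gp{y_g}{y_{g'}}x\le\gp{y_g}{y_{g'}}o-t_1+\delta\le\gp{go}{g'o}o-t_1+\delta\le T+2\delta .
\]
This proves the first of the following implications, and the second is symmetric:
\begin{equation}\label{eq-turn}
\begin{aligned}
g,g'\text{ not left-close}&\ \Longrightarrow\ \gp{gy}{g'y}x\le\tau,\\
g,g'\text{ not right-close}&\ \Longrightarrow\ \gp{g^{-1}x}{g'^{-1}x}y\le\tau .
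\end{aligned}
\end{equation}

\textbf{Step 3: going back and forth.} Call a sequence $(g_1,g_2,\dots,g_{2k})$ in $A'$, starting with our fixed $g_1$, \emph{admissible} if:
\begin{itemize}
\item $g_{i+1}$ is not right-close to $g_i$ when $i$ is odd;
\item $g_{i+1}$ is not left-close to $g_i$ when $i$ is even;
\item $g_{2k}$ is not left-close to $g_1$.
\end{itemize}
Let $h_0=1$, and let $h_i=g_1g_2^{-1}g_3\cdots g_i^{\pm1}$ be the alternating product. Put $z_i=h_ix$ for even $i$, and $z_i=h_iy$ for odd $i$. By \eqref{eq-arc} and \eqref{eq-turn}, $z_0,\dots,z_{2k}$ is a chain with constants $\tau$.

Let $W$ be the set of the elements $h_{2k}$, over all admissible sequences of all lengths. By the third condition, the chain of $h\in W$ followed by the $h$-translate of the chain of $h'\in W$ is again a chain. So $\gp{h^{-1}x}{h'x}x\le\tau+2\delta$, and $W$ is straight at $x$. By Lemma \ref{lem-chain}(3) and \eqref{eq-arc}, it is $(R-7\delta)$-deep. Hence
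\begin{equation}\label{eq-W}
\omega(W)\le\beta(R-7\delta).
\end{equation}

\textbf{Step 4: counting.} Fix $k$. Choose $g_2,\dots,g_{2k}$ successively at random, each with probability proportional to $w$ among the elements allowed by the three conditions. By Step 2, the allowed set always has weight at least $w(A')/2$.

Fix $h\in G$, and suppose that $h_{2k}=h$. For $1\le i\le2k-2$, Lemma \ref{lem-chain}(1) gives $\gp{z_i}{hx}{z_{i+1}}\le\tau+2\delta$. So $z_{i+1}$ is within $\tau+3\delta$ of a point of $[z_i,hx]$. By \eqref{eq-arc}, the distance from that point to $z_i$ differs from $\ell$ by at most $\tau+6\delta$. Let $z_i^*$ be the point of $[z_i,hx]$ at distance $\min\{\ell,d(z_i,hx)\}$ from $z_i$. We have shown that
\[
d(z_{i+1},z_i^*)\le2\tau+9\delta\le D .
\]
Once a geodesic has been chosen between each pair of points, $z_i^*$ depends only on $h$ and $g_1,\dots,g_i$. Now $z_{i+1}=h_ig_{i+1}y$ for even $i$, and $z_{i+1}=h_ig_{i+1}^{-1}x$ for odd $i$. So, given $g_1,\dots,g_i$, the last inequality has probability at most $2P/w(A')$ for even $i$, and at most $2Q/w(A')$ for odd $i$. Therefore
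\[
\operatorname{Prob}(h_{2k}=h)\le\big(4PQ/w(A')^2\big)^{k-1}.
\]
Thus $W$ contains at least $(w(A')^2/4PQ)^{k-1}$ elements $h$ with $d(x,hx)\le2k(\ell+3\delta)$. Letting $k\to\infty$ and using \eqref{eq-W}, we obtain (3).
\end{proof}

\subsection{Application to weights of Frostman type}

\begin{lem}\label{lem-criterion}
Fix $s,\theta,R>0$ and an integer $r$. Suppose that for infinitely many $L$ there is an $(R,r,L)$-family $A$ with a weight $w$ satisfying
\begin{enumerate}
\item[(W1)] $w(A)\ge\ee^{-\theta L}$;
\item[(W2)] $w\{g:\gp{go}zo\ge t\}\le\ee^{\theta L-st}$ for all $z\in X$ and $t\ge0$.
\end{enumerate}
Suppose also that either \textup{(a)} $\omega_G<\infty$, or \textup{(b)} condition \textup{(W2)} holds with $g^{-1}o$ in place of $go$ as well. Then
\[
\beta(R-7\delta)\ge s-C_1\theta,
\]
where $C_1=6+6(\omega_G+1)/s$ in case \textup{(a)} and $C_1=6$ in case \textup{(b)}.
\end{lem}

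\begin{proof}
Put $b=\beta(R-7\delta)$. We may assume that $b<\infty$ and $C_1\theta<s$. Apply Proposition \ref{prop-folding} with $\eta=\theta$. Below, implicit constants do not depend on $L$. By (W1), $w(A')\gtrsim\ee^{-2\theta L}$.

If $g\in A'$ and $d(gy,z)\le D$, then $z$ is within $D+\delta$ of $c_g(|g|-t_2)$. Hence $\gp{go}zo\ge L-t_2-D-\delta$, and (W2) gives
\[
P\lesssim\ee^{\theta L-s(L-t_2)}.
\]
In case (b), the same argument gives $Q\lesssim\ee^{\theta L-s(L-t_1)}$.

In case (a), note that $\gp{go}xo\ge t_1-\delta$ for all $g\in A'$. So $\ee^{-2\theta L}\lesssim w(A')\lesssim\ee^{\theta L-st_1}$, that is, $t_1\le3\theta L/s+O(1)$. Taking $z=go$ in (W2) shows that $w(g)\le\ee^{\theta L-sL}$ for each $g$. By \eqref{eq-N},
\[
Q\le N(x,2D)\,\ee^{\theta L-sL}\lesssim\ee^{2(\omega_G+1)t_1+\theta L-sL}.
\]

In both cases, $Q\lesssim\ee^{(C_1-5)\theta L-s(L-t_1)}$. Since $(L-t_1)+(L-t_2)=L+\ell$, the folding inequality yields
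\[
\ee^{-4\theta L}\lesssim\ee^{(C_1-4)\theta L-sL+(2b-s)\ell}.
\]
As $0\le\ell\le L$ and $L$ is arbitrarily large, we get $0<s-C_1\theta\le\max\{2b-s,0\}$. Thus $b\ge s-C_1\theta/2$.
\end{proof}

\section{Hausdorff dimension of non-conical points: the general formula}\label{sec-formula}

\subsection{Comparison of the exponents}

\begin{lem}\label{lem-beta}
We have $\beta=\esc$.
\end{lem}

\begin{proof}
Let $R>6\delta$ and $0<s<\beta(R)$. Take an $R$-deep Schottky set $S$ at a point $x$, with $\#S\ge\ee^{sL}$. By Lemma \ref{lem-separate}, the words of length $k$ in $S$ give at least $\ee^{sLk}$ elements $h$ with $d(x,hx)\le Lk$. By Lemma \ref{lem-chain}(3), the depth along $[x,hx]$ lies between $R-4\delta$ and $d(o,x)+L+4\delta$. Thinness of the quadrilateral $o,x,hx,ho$ shows that $h\in\BB_{R-6\delta,r}$, where $r=d(o,x)+L+6\delta$. Hence $\omega(\BB_{R-6\delta,r})\ge s$, and so $\beta\le\esc$.

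Conversely, fix $R$, an integer $r$, and $\eta>0$. Let $A=\{g\in\BB_{R,r}:L\le|g|\le L+1\}$, and choose the geodesics $c_g$ to have depth at most $r$ everywhere. If $A$ is non-empty, apply Proposition \ref{prop-folding} with the counting measure. Then
\begin{equation}\label{eq-PQ}
P\le N(y,2D),\qquad Q\le N(x,2D).
\end{equation}
The points $x$ and $y$ have depth at most $r$. By \eqref{eq-N}, $P$ and $Q$ are bounded independently of $L$. If $\beta(R-7\delta)$ is finite, it follows that $\#A\lesssim\ee^{(\eta+\beta(R-7\delta))L}$. Letting $\eta\to0$ gives $\omega(\BB_{R,r})\le\beta(R-7\delta)$. So $\esc\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-entropy}]
Clearly $\esc\le\winf$. We next show that $\kappa_G\le\winf$. Let $0<s<\kappa_G$. There are $u>0$ and points $x$ of arbitrarily large depth $t$ with $N(x,u)\ge\ee^{2st}$. After translating $x$, we may assume that $d(o,x)=t$. If $d(x,gx)\le u$, then $|g|\le2t+u$, and $[o,go]$ lies in the $2\delta$-neighborhood of
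\[
[o,x]\cup[x,gx]\cup g[x,o].
\]
When $t\ge R+u+2\delta$, this and \eqref{eq-radial} give $g\in\OO_{R,R+4\delta}$. Hence $\omega(\OO_{R,R+4\delta})\ge s$ for every $R$, as required.

For the reverse inequality, let $k>\max\{\beta,\kappa_G\}$, and choose $R$ with $\beta(R-7\delta)\le k$. Fix $r$ and $\eta$. Apply Proposition \ref{prop-folding} to $A=\{g\in\OO_{R,r}:L\le|g|\le L+1\}$, with the counting measure. We have $\dep(x)\le t_1$ and $\dep(y)\le t_2$. So \eqref{eq-PQ} and \eqref{eq-kappa} give $PQ\lesssim\ee^{2k(t_1+t_2)}$. Therefore
\[
(\#A)^2\lesssim\ee^{2\eta L+2k(t_1+t_2)+2k\ell}=\ee^{2(\eta+k)L}.
\]
Thus $\omega(\OO_{R,r})\le k$ for all $r$, and $\winf\le k$. We conclude by Lemma \ref{lem-beta}.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm-formula}]
Put $Y=\ncG\setminus\linG$. The last assertion of the theorem follows from Proposition \ref{prop-tree} and Lemma \ref{lem-beta}. Taking $\phi(t)=\sqrt t$ gives $\HD(Y)\ge\esc/\epsilon$. It remains to show that $\beta\ge s$ whenever $0<s<\epsilon\HD(Y)$.

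For each integer $n$, the minimum of $\dep(c(n))$ over the rays $c$ from $o$ to $\xi$ is lower semicontinuous in $\xi$, by the Arzel\`a--Ascoli theorem. So $Y$ is a Borel set. Theorem \ref{thm-frostman} provides a probability measure $\mu$ on $Y$ with
\begin{equation}\label{eq-frostman}
\mu\{\xi:\gp\xi zo\ge t\}\lesssim\ee^{-st}\qquad(z\in X,\ t\in\mathbb R).
\end{equation}

Fix $R>0$ and $0<\theta<1/2$. Call a ray $c$ from $o$ \emph{good} if $c([r_0,\infty))$ has depth at least $R+\delta$. Here $r_0$ is chosen so large that the endpoints of good rays have positive $\mu$-measure. For an integer $n$ and $g\in G$, let $E_{n,g}$ be the closed set of endpoints of good rays $c$ such that
\[
d(c(n),go)=\dep(c(n))\le\theta n .
\]
Put $E_n=\bigcup_gE_{n,g}$. A point of $Y$ that is the endpoint of a good ray lies in infinitely many $E_n$. By the Borel--Cantelli lemma, $\mu(E_n)\ge n^{-2}$ for infinitely many $n$. Fix a large such $n$.

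Suppose that $\xi\in E_{n,g}$, with corresponding ray $c$. Then $\big||g|-n\big|\le\theta n$. A geodesic $[o,go]$ lies in the $\delta$-neighborhood of $c([0,n])\cup[c(n),go]$. By \eqref{eq-radial}, we get $g\in\OO_{R,r}$ for any fixed integer $r\ge r_0+R+2\delta$. Also $\gp{c(n)}{go}o\ge|g|-\theta n$. So for all $z\in X$,
\begin{equation}\label{eq-transfer}
\gp\xi zo\ge\gp{go}zo-\theta n-O(1).
\end{equation}

Partition $E_n$ into Borel sets $E'_{n,g}\subseteq E_{n,g}$, and put $w(g)=\mu(E'_{n,g})$. For some integer $L\ge n/2-1$, the set
\[
A=\{g:w(g)>0,\ L\le|g|<L+1\}
\]
has $w(A)\ge n^{-3}/2$. By \eqref{eq-frostman} and \eqref{eq-transfer},
\[
w\{g\in A:\gp{go}zo\ge t\}\lesssim\ee^{s\theta n-st}.
\]
So, for large $n$, conditions (W1) and (W2) hold with $3s\theta$ in place of $\theta$. Lemma \ref{lem-criterion}(a) gives $\beta(R-7\delta)\ge s-3C_1s\theta$. Let $\theta\to0$, and then $R\to\infty$.
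\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-gap}]
By Theorem \ref{thm-BJ}, we have $\HD(\ncG)<\HD(\Lambda G)$ exactly when $\HD(\ncG)<\omega_G/\epsilon$. By Theorem \ref{thm-formula}, this means that $\esc<\omega_G$ and $\HD(\linG)<\omega_G/\epsilon$. Since $\kappa_G<\omega_G$, Theorem \ref{thm-entropy} shows that $\esc<\omega_G$ is equivalent to $\winf<\omega_G$.
\end{proof}

We record one more consequence for the next section. The last step of its proof is the classical argument of \cite{DOP00}.

\begin{lem}\label{lem-alternative}
Let $G$ be non-elementary with $\kappa_G<\omega_G<\infty$. Let $\mu$ be a finite measure on $\pX$ such that $\mu(gK)\ge C^{-1}\ee^{-\omega_G|g|}\mu(K)$ for all $g\in G$ and all Borel sets $K$. Then either $\esc=\omega_G$, or $\mu$ is supported on $\Lambda G$.
\end{lem}

\begin{proof}
Suppose that $\esc<\omega_G$. By Theorems \ref{thm-entropy} and \ref{thm-divergent}, $\sum_g\ee^{-\omega_G|g|}=\infty$. Let $K\subseteq\pX\setminus\Lambda G$ be compact. The action on $\pX\setminus\Lambda G$ is properly discontinuous, so the sets $gK$ have bounded multiplicity. Hence $\sum_g\mu(gK)<\infty$, which forces $\mu(K)=0$.
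\end{proof}

\section{Hausdorff dimension of non-conical points: infinite covolume}\label{sec-flows}

\subsection{Escaping rays from an infinite invariant measure}
The following notion lets us treat subgroups, manifolds and trees together.

\begin{defn}
Let $(\Omega,m)$ be a $\sigma$-finite measure space with a measure-preserving action of $G$. Let $\sigma$ be an invertible measure-preserving map commuting with $G$, and let $\pi:\Omega\to X$ be measurable and $G$-equivariant. Write $v_k=\pi(\sigma^kv)$. These data form a \emph{flow of exponent} $s>0$ if the following hold.
\begin{enumerate}
\item[(F1)] There is $\lambda\ge1$ such that $|j-k|/\lambda-\lambda\le d(v_j,v_k)\le\lambda|j-k|+\lambda$ for all $v\in\Omega$ and $j,k\in\Z$.
\item[(F2)] For each $r>0$ there is $C$ such that, for all $z\in X$,
\[
m\{v:\ d(o,v_0)\le r,\ \ d(z,v_k)\le r\text{ for some }k\in\Z\}\le C\ee^{-s\,d(o,z)}.
\]
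\end{enumerate}
\end{defn}

By (F1), $v_k$ converges to a point $v_\infty\in\pX$ as $k\to+\infty$. Define
\[
\chi(x)=\begin{cases}1/\#\{g:d(x,go)=\dep(x)\}&\text{if }d(x,o)=\dep(x),\\0&\text{otherwise.}\end{cases}
\]
Then $\sum_g\chi(gx)=1$ for all $x$. For a $G$-invariant measurable set $E\subseteq\Omega$, put $\bar m(E)=\int_E\chi(v_0)\,dm$. The measure $\bar m$ is $\sigma$-invariant, because
\[
\int_E\chi(v_0)\,dm=\sum_g\int_E\chi(v_0)\chi(gv_1)\,dm=\sum_g\int_E\chi(g^{-1}v_0)\chi(v_1)\,dm=\int_E\chi(v_1)\,dm=\bar m(\sigma E).
\]
We call $\bar m(\Omega)$ the \emph{covolume} of the flow.

\begin{thm}\label{thm-flow}
Suppose that $G$ admits a flow of exponent $s$ and infinite covolume. If $Z\subseteq\pX$ contains $\Lambda G$ and all the points $v_\infty$, then $\HD(Z\setminus\cG)\ge s/\epsilon$.
\end{thm}

\begin{proof}
Suppose first that $\dep(v_k)\to\infty$ as $k\to+\infty$ on a set $E$ of positive measure. We may assume that $d(o,v_0)$ is bounded on $E$. By the Morse lemma, for $v\in E$ the set $\{v_k:k\ge0\}$ is at uniformly bounded Hausdorff distance from a ray $[o,v_\infty)$. So $v_\infty\in Z\setminus\cG$. Let $U\subseteq\pX$ have diameter at most $\ee^{-\epsilon t}$, and let $\xi\in U$. If $v\in E$ and $v_\infty\in U$, then some $v_k$ is at bounded distance from $\xi_t$. By (F2), these $v$ have measure $\lesssim\ee^{-st}$. The mass distribution principle gives the result.

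Assume from now on that $\liminf_{k\to+\infty}\dep(v_k)<\infty$ for almost every $v$. We show that $\beta\ge s$, which suffices by Proposition \ref{prop-tree}. Put $F_r=\{v:\dep(v_0)\le r\}$. By (F2) with $z=o$, we have $\bar m(F_r)<\infty$. Fix a large $R$. For $r\ge R$ and $n\ge1$, let
\[
U_n=\{v\in F_r:\ \sigma^nv\in F_r,\ \ \sigma^kv\notin F_R\text{ for }0<k<n\}.
\]

\begin{claim}
For some $r\ge R$ we have $\sum_nn\,\bar m(U_n)=\infty$.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that the points $v$ with $\sigma^kv\notin F_R$ for all $k>0$ have positive $\bar m$-measure. For large $r$, a subset of positive measure of these points lie in $F_r$ and return to $F_r$ infinitely often. Such points belong to infinitely many $U_n$, so $\sum_n\bar m(U_n)=\infty$.

Otherwise almost every forward orbit enters $F_R$. We take $r=R$ and follow the proof of Kac's formula. Let $V_n$ be the set of $v$ whose first positive entry time into $F_R$ is $n$. Then $V_n\cap F_R=U_n$ and $\sigma^{-1}(V_n\setminus F_R)=V_{n+1}$. Hence $\bar m(V_n)=\bar m(U_n)+\bar m(V_{n+1})$. Moreover, $\bar m(V_1)=\bar m(F_R)=\sum_n\bar m(U_n)<\infty$. It follows that $\bar m(V_n)=\sum_{j\ge n}\bar m(U_j)$, and
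\[
\sum_nn\,\bar m(U_n)=\sum_n\bar m(V_n)=\bar m(\Omega)=\infty.\qedhere
\]
\end{proof}

Fix such an $r$. For infinitely many $n$ we have $\bar m(U_n)\ge n^{-3}$. The set $U_n'=\{v\in U_n:d(o,v_0)\le r\}$ then satisfies $m(U_n')\ge n^{-3}$. For $v\in U_n'$, let $g(v)$ be the first element $g$, in a fixed enumeration of $G$, with $d(v_n,go)\le r$. Put
\[
w(g)=m\{v\in U'_n:g(v)=g\}.
\]

By the Morse lemma, $[v_0,v_n]$ lies within distance $\lambda'=\lambda'(\lambda,\delta)$ of $\{v_0,\dots,v_n\}$. Fix an integer $r'>r+\lambda'+2\delta$, and put $R'=R-\lambda'-2\delta$. By thinness of quadrilaterals, every point of $[o,g(v)o]$ is within $r'$ of some $v_k$. A point at distance at least $r'$ from both ends is within $\lambda'+2\delta$ of some $v_k$ with $0<k<n$. So $g(v)\in\OO_{R',r'}$.

By (F1), $|g(v)|\asymp n$. Hence there is an integer $L\asymp n$ for which $A=\{g:w(g)>0,\ L\le|g|<L+1\}$ has $w(A)\gtrsim n^{-4}$.

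Suppose that $\gp{g(v)o}zo\ge t$, and let $z_t\in[o,z]$ be the point at distance $t$ from $o$. By (H2), some $v_k$ is within $r'+\delta$ of $z_t$. So (F2) gives
\[
w\{g:\gp{go}zo\ge t\}\lesssim\ee^{-st}.
\]

To get the same bound for $g^{-1}o$, consider the map $v\mapsto v'=g(v)^{-1}\sigma^nv$ on $U_n'$. It is injective and measure-preserving on each set $\{g(v)=g\}$. We have $d(o,v_0')\le r$ and $d(g(v)^{-1}o,v'_{-n})\le r$. The second inequality shows that the map is at most $N(o,2r)$-to-one. If $\gp{g(v)^{-1}o}zo\ge t$, then as before some $v'_k$ is within $r'+\delta$ of $z_t$. Applying (F2) to $v'$, we get
\[
w\{g:\gp{g^{-1}o}zo\ge t\}\lesssim\ee^{-st}.
\]

Thus Lemma \ref{lem-criterion}(b) applies for every $\theta>0$, and $\beta(R'-7\delta)\ge s$. Since $R$ was arbitrary, $\beta\ge s$.
\end{proof}

\subsection{Applications: subgroups of infinite index}
The next lemma is essentially the first step of the Bishop--Jones construction \cite{BJ97}; compare \cite[Theorem A]{Yan19}.

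\begin{lem}\label{lem-large}
A non-elementary group $\Gamma$ with $\omega_\Gamma>0$ contains a set that is straight at $o$ and has growth rate $\omega_\Gamma$.
\end{lem}

\begin{proof}
The growth rate of a finite union is the largest of the growth rates. By compactness, there is a pair $(\xi,\zeta)\in(X\cup\pX)^2$ such that, for all neighborhoods $U$ of $\xi$ and $V$ of $\zeta$, the set
\[
A_{U,V}=\{\gamma\in\Gamma:\gamma o\in U,\ \gamma^{-1}o\in V\}
\]
has growth rate $\omega_\Gamma$. As $\omega_\Gamma>0$, both points lie in $\pX$. Choose $f\in\Gamma$ with $f\xi\ne\zeta$, and choose $U,V$ so that $fU$ and $V$ have disjoint closures. Gromov products at $o$ between points of $V$ and points of $fU$ are then bounded. Since $d((f\gamma)^{-1}o,\gamma^{-1}o)=|f^{-1}|$, the set $fA_{U,V}$ is straight at $o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-subgroup}]
(1) The set $\Lambda\Gamma\setminus\cG$ contains $\Lambda^{\mathrm{nc}}\Gamma$. By Theorem \ref{thm-BJ}, it suffices to prove that its dimension is at least $s/\epsilon$ whenever $0<s<\omega_\Gamma$. Lemmas \ref{lem-large} and \ref{lem-extract} give a Schottky set $S\subseteq\Gamma$ at $o$, with parameters $(L,\tau)$ and $\#S\ge\ee^{sL}$.

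Let $\Omega=\Gamma\times S^{\Z}$, with the product of the counting measure and the uniform Bernoulli measure. Let $G$ act by left multiplication on the first factor, and set
\[
\sigma(\gamma,(a_i))=(\gamma a_0,(a_{i+1})),\qquad\pi(\gamma,(a_i))=\gamma o .
\]
Each sequence $(v_k)$ is a chain. So $|j-k|\le d(v_j,v_k)\le L|j-k|$, which is (F1).

To check (F2), fix one of the finitely many $\gamma$ with $|\gamma|\le r$. The point $v_k$ is the image of $o$ under $\gamma h$ or $\gamma h^{-1}$, where $h$ is a uniformly random word of length $|k|$ in $S$. By Lemma \ref{lem-separate}, the probability that $d(v_k,z)\le r$ is at most
\[
\#\{\gamma'\in\Gamma:|\gamma'|\le2r\}\cdot\ee^{-sL|k|}.
\]
It vanishes unless $L|k|\ge d(o,z)-2r$. Summing over $k$ gives (F2).

The covolume is $\sum_{\gamma\in\Gamma}\chi(\gamma o)=[\Gamma:G]=\infty$. Now apply Theorem \ref{thm-flow} with $Z=\Lambda\Gamma$.

(2) One implication is trivial. Assume that $\HD(\Lambda G)=\HD(\Lambda\Gamma)$. This number is at least $\omega_\Gamma/\epsilon>0$, so $G$ is non-elementary. If $\omega_G/\epsilon<\HD(\Lambda G)$, then Theorem \ref{thm-BJ} gives the conclusion. Otherwise $\omega_G=\omega_\Gamma=\epsilon\HD(\Lambda\Gamma)$.

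Since $G\subseteq\Gamma$ and $d(x,\Gamma o)\le d(x,Go)$, inequality \eqref{eq-kappa} for $\Gamma$ shows that $\kappa_G\le\kappa_\Gamma<\omega_G$. Apply Lemma \ref{lem-alternative} to the measure of Theorem \ref{thm-coornaert}. If $\esc=\omega_G$, we conclude by Theorem \ref{thm-formula}. Otherwise $\Lambda G=\Lambda\Gamma$, and we conclude by (1).
\end{proof}

\subsection{Applications: manifolds, symmetric spaces and trees}

\begin{proof}[Proof of Theorem \ref{thm-manifold}]
Let $\Omega=T^1X$, with the Liouville measure. Let $\sigma$ be the time-one map of the geodesic flow, and let $\pi$ be the footpoint map. Condition (F1) is clear, and the covolume is a positive multiple of the volume of $M$.

Let $p\in B(o,r)$ with $d(p,z)>r$. By comparison with $\mathbb H^2$, a ray from $p$ that meets $B(z,r)$ makes an acute angle $\alpha$ with $[p,z]$, where
\[
\sin\alpha\le\frac{\sinh r}{\sinh d(p,z)}.
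\]
These directions and their opposites have spherical measure $\lesssim\ee^{-(n-1)d(o,z)}$. Integrating over $p$ gives (F2) with $s=n-1$. Apply Theorem \ref{thm-flow} with $Z=\pX$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-symmetric}]
Recall that balls of radius $t\geq1$ in $X$, and shells of radius $t$ and width $1$, have volume $\asymp\ee^{h_Xt}$. For a tree of degree $q+1$ we have $h_X=\log q$; here we take $o$ to be a vertex and measure volume by counting vertices.

For a symmetric space, use the geodesic flow as in the previous proof. Let $t=d(p,z)$. A ray from $p$ that meets $B(z,r)$ stays in $B(z,2r+1)$ during the time interval $[t,t+1]$. The stabilizer of $p$ is transitive on directions, so the proportion of such rays is at most
\[
\frac{\operatorname{vol}B(z,2r+1)}{\operatorname{vol}\big(B(p,t+1)\setminus B(p,t)\big)}\lesssim\ee^{-h_Xt}.
\]
This gives (F2) with $s=h_X$.

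For a tree, let $\Omega$ be the set of bi-infinite non-backtracking vertex paths, and let $\sigma$ be the shift. Give mass $1/((q+1)q^{k-1})$ to each cylinder that prescribes $k\ge1$ consecutive edges. Then (F1) and (F2) hold with $s=\log q$.

In both cases the covolume of the flow is a positive multiple of the covolume of $G$, and so it is infinite. Theorem \ref{thm-flow} gives $\HD(\pX\setminus\cG)=h_X$.

Now assume that $\HD(\Lambda G)=h_X$. Then $G$ is non-elementary. If $\omega_G<h_X$, Theorem \ref{thm-BJ} gives $\HD(\ncG)=h_X$. So assume that $\omega_G=h_X$. The unit balls centered at the points $go$ have bounded multiplicity. If $d(x,o)=\dep(x)$, then
\[
N(x,u)\le\#\{g:d(x,go)\le\dep(x)+u\}\lesssim\ee^{h_X(\dep(x)+u)}.
\]
Hence $\kappa_G\le h_X/2<\omega_G$. The visual measure on $\pX$ seen from $o$ is conformal of exponent $h_X$ and has full support. By Lemma \ref{lem-alternative}, either $\esc=h_X$ or $\Lambda G=\pX$. In the first case Theorem \ref{thm-formula} gives $\HD(\ncG)=h_X$. In the second case $\ncG=\pX\setminus\cG$, which has dimension $h_X$ by the first part of the proof. The converse implication is trivial.
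\end{proof}

\end{document}
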